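\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{ex}{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\rm H}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{One-Dimensional Fibres of Symplectic Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wierzba's structure theorem for birational
contractions of symplectic manifolds with $1$-dimensional exceptional fibres.
A parity argument shows that each component of such a fibre sweeps out a smooth
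divisor, ruled over a symplectic base. One of these bases embeds in the target.
Hamiltonian flows then split the contraction locally into the resolution of a
Du Val singularity and a smooth factor. The proof does not distinguish between
Dynkin diagrams, and it needs no exception for the type $(A_{2l},S_2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

\begin{defn}
A {\em symplectic manifold} is a smooth variety with a $2$-form $\sigma$ that is
non-degenerate at every point. (Closedness of $\sigma$ will not be needed.)
A {\em contraction} is a projective birational morphism onto a normal variety.
\end{defn}

Throughout, $f:X\to Y$ is a contraction of a quasi-projective symplectic
manifold of dimension $2n$. We write $D$ for the union of its positive
dimensional fibres and put
$$E=f(D),\qquad E_0=\{y\in Y\mid \dim f^{-1}(y)=1\},\qquad D_0=f^{-1}(E_0),$$
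all with the reduced structure. The set $E_0$ is open in $E$.

Our aim is the following form of the classification theorem
\cite[Theorem 1.4]{Wie}.

\begin{thm}\label{main}
Assume that $E$ is irreducible and that the general fibre of $D\to E$ has
dimension $1$.

(i) This fibre is a union of $\P^1$'s whose dual graph $\Gamma$ is a Dynkin
diagram of type $A$, $D$ or $E$. For some subgroup $G\subset\Aut(\Gamma)$, the
$G$-orbits of vertices correspond bijectively to the irreducible components of
$D$ that dominate $E$. Each such component meets the general fibre in the curves
of its orbit.

(ii) $E_0$ is smooth of dimension $2n-2$. The morphism $D_0\to E_0$ is flat and
analytically locally trivial, and all its fibres are isomorphic.

(iii) Let $P$ be an irreducible component of $D$ such that the general fibre of
$P\to f(P)$ has dimension $1$. Then $P$ is a divisor and dominates $E$.
\end{thm}

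\begin{rem}
In \cite{Wie} a further subset of codimension $\ge2$ may have to be removed from
$E_0$ when $(\Gamma,G)=(A_{2l},S_2)$. Here nothing is removed. It is also stated
there that $D$ is a divisor, and the correspondence in (i) is stated for all
components of $D$. For this the hypothesis on the general fibre must be read as
applying to every component of $D$, and then both statements follow from (iii).
The example in Section \ref{examples} shows that this reading is necessary.
\end{rem}

Parts (i) and (ii) are read off from a local result.

\begin{thm}\label{local}
Every $y\in E_0$ has an analytic neighbourhood over which $f$ is isomorphic to
$$\rho\times\id:S\times\Delta\longrightarrow \bar S\times\Delta ,$$
where $\rho:S\to\bar S$ is the minimal resolution of a Du Val singularity and
$\Delta$ is a polydisc of dimension $2n-2$.
\end{thm}

\begin{rem}
The proof in \cite{Wie} uses deformations of the symplectic manifold, the cone
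theorem, Wilson's theorem on threefold contractions, a study of non-normal
divisors and computations for each diagram. None of this is needed below. The
other theorems of \cite{Wie} are neither used nor reproved.

Several of our ideas have earlier sources. The use of the Hilbert scheme and the
computation in Lemma \ref{normal} come from \cite{Wie}. The closest argument is
Namikawa's proof of \cite[Proposition 1.6]{Nam}, which excludes degenerations in
codimension $3$ by passing to threefold sections. He constructs smooth ruled
divisors there, and applies Kawamata--Viehweg vanishing to a fraction of the
fundamental cycle. Lemma \ref{vanishing} is an elementary variant of that step,
in the style of Laufer's computation sequences \cite{Lau}. The parity argument
is modelled on Kaledin's treatment of Poisson subvarieties
\cite[Lemma 1.4 and Theorem 2.5]{Kal}. We apply it on the Hilbert scheme, where
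the absence of $1$-forms on $\P^1$ replaces his Hodge theory. The splitting by
flows is Weinstein's method \cite{Wei}; see \cite[Theorem 2.3]{Kal} and
\cite[Appendix A]{KS} for singular versions. Those results split $Y$ along the
symplectic leaf through $y$, whereas the point here is that $2n-2$ directions
split off. Symplectic contractions are also revisited in the appendix of
\cite{SW}. We have not been able to consult it, and we claim no priority for
removing the exception.
\end{rem}

\section{Rational Curves in the Fibres}

In this section $Y$ is affine. Thus $\cO(X)=\cO(Y)$, and every complete curve in
$X$ is contracted by $f$. For $g\in\cO(Y)$ let $\xi_g$ be the vector field on
$X$ defined by
$$\sigma(\xi_g,\,\cdot\,)=d(g\circ f).$$
Near a compact subset of $X$, its holomorphic flow exists for small times.

\subsection{A Parity Lemma}

Let $\pi:U\to\Lambda$ be a $\P^1$-bundle over a smooth variety, that is, a smooth
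proper morphism with fibres $\P^1$. Let $\phi:U\to X$ be a morphism. Since $Y$
is affine, $f\circ\phi=\psi\circ\pi$ for a morphism $\psi:\Lambda\to Y$.

\begin{lem}\label{parity}
(i) There is a $2$-form $\tau$ on $\Lambda$ with $\phi^*\sigma=\pi^*\tau$.

(ii) Let $u\in U$, and suppose that $\xi_g(\phi(u))=d\phi(w)$ with $w\in T_uU$.
Then $\tau(d\pi(w),\,\cdot\,)=d(g\circ\psi)$ at $\pi(u)$.

(iii) Suppose that $\psi$ has finite fibres and that, for general $u$, all the
vectors $\xi_g(\phi(u))$ lie in the image of $d\phi_u$. Then $\tau$ is
generically non-degenerate. In particular $\dim\Lambda$ is even.
\end{lem}

\begin{proof}
(i) The quotient $\Omega^2_U/\pi^*\Omega^2_\Lambda\cong
\pi^*\Omega^1_\Lambda\otimes\Omega^1_{U/\Lambda}$ has no non-zero sections,
since on each fibre it is a sum of copies of $\cO(-2)$.

(ii) For $w'\in T_uU$ we have
$$\tau(d\pi(w),d\pi(w'))=\sigma(\xi_g,d\phi(w'))=d(g\circ f\circ\phi)(w')
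 =d(g\circ\psi)(d\pi(w')).$$

(iii) At a general point $\psi$ is an immersion, so the $d(g\circ\psi)$ span the
cotangent space. By (ii), the map $v\mapsto\tau(v,\,\cdot\,)$ is surjective there.
\end{proof}

\subsection{The Hilbert Scheme}

Assume in addition that all fibres of $f$ have dimension $\le1$.

\begin{lem}\label{normal}
Every complete integral curve $C\subset X$ is isomorphic to $\P^1$. Its normal
bundle satisfies $h^1(\cN_C)=1$ and $h^0(\cN_C)=2n-2$.
\end{lem}

\begin{proof}
The form $\sigma^n$ trivializes $\omega_X$. The vanishing $R^1f_*\omega_X=0$ of
Grauert and Riemenschneider \cite{GR} therefore gives $\H^1(X,\cO_X)=0$. As the
fibres have dimension $\le1$, $\H^2$ vanishes for all coherent sheaves on $X$.
Hence $\H^1(\cO_X/\cJ)=0$ for every ideal sheaf $\cJ$.

Let $\cI$ be the ideal of $C$. Taking $\cJ=\cI$ gives $C\cong\P^1$. Taking
$\cJ=\cI^2$ gives $\H^1(\cI/\cI^2)=0$, because
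$\H^0(\cO_X/\cI^2)\to\H^0(\cO_C)=\C$ is onto. The normal sequence, the
isomorphism $\cT_X\cong\Omega^1_X$ and the conormal sequence now yield
$$\H^1(\cN_C)\cong\H^1(\cT_X|_C)\cong\H^1(\Omega^1_X|_C)\cong\H^1(\Omega^1_C)=\C .$$
Finally $\cN_C$ has rank $2n-1$ and degree $-2$, so $\chi(\cN_C)=2n-3$.
\end{proof}

Let $H$ be the open subscheme of the Hilbert scheme of $X$ that parametrizes
smooth rational curves. Let $\pi:U\to H$ be the universal family, and
$\phi:U\to X$ and $\psi:H\to Y$ the induced maps. A fibre of $f$ contains only
finitely many curves, so $\psi$ has finite fibres.

\begin{prop}\label{hilb}
(i) $H$ is smooth of pure dimension $2n-2$.

(ii) For all $u\in U$ and $g\in\cO(Y)$, the vector $\xi_g(\phi(u))$ lies in the
image of $d\phi_u$.

(iii) The form $\tau$ on $H$ is everywhere non-degenerate, and $d\phi$ is
everywhere injective.
\end{prop}

The proof consists of two applications of the following claim.

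\begin{claim}\label{even}
Let $H'\subset H$ be a closed subset such that the condition $[C]\in H'$ depends
only on the isomorphism class of $\cN_C$. Then every irreducible component of
$H'$ has even dimension.
\end{claim}

\begin{proof}
Let $\Lambda$ be a connected component of the smooth locus of $H'_{\rm red}$, and
let $[C]\in\Lambda$ and $x\in C$. The flow $\Phi_t$ of $\xi_g$ is a biholomorphism
near $C$ for small $t$. So $\Phi_t(C)$ is a smooth rational curve with the same
normal bundle as $C$. Thus $t\mapsto([\Phi_t(C)],\Phi_t(x))$ is a holomorphic arc
in $\pi^{-1}(\Lambda)$, and $d\phi$ sends its velocity at $t=0$ to $\xi_g(x)$.
Hence Lemma \ref{parity}(iii) applies to the family over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hilb}]
The tangent space of $H$ at $[C]$ is $\H^0(\cN_C)$, and every component through
$[C]$ has dimension at least $h^0(\cN_C)-h^1(\cN_C)$ \cite[Section I.2]{Kol}.
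By Lemma \ref{normal} this dimension is $2n-3$ or $2n-2$. The claim, with $H'=H$,
excludes $2n-3$. This gives (i). The proof of the claim then gives (ii), and
shows that $\tau$ is generically non-degenerate on each component of $H$.

Let $H'$ be the zero set of the top degree form $\tau^{n-1}$. It is empty or of
pure dimension $2n-3$. Consider a point $u=([C],x)$ of $U$. If $d\phi_u$ is
injective, its image is a hyperplane, on which $\sigma$ has rank $2n-2$; so $\tau$
is non-degenerate at $[C]$. Conversely, if $\tau$ is non-degenerate at $[C]$,
then $\phi^*\sigma=\pi^*\tau$ forces $\ker d\phi_u$ to be tangent to the fibre of
$\pi$. It is then zero, because $\phi$ embeds that fibre.

Modulo the tangent line of $C$, the map $d\phi_u$ is the evaluation of
$\H^0(\cN_C)$ at $x$. Therefore
$$[C]\in H'\iff \H^0(\cN_C(-1))\ne0 .$$
So the claim applies to $H'$, and $H'$ is empty since $2n-3$ is odd. This
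proves (iii).
\end{proof}

\section{Proof of Theorem \ref{local}}

Fix $y\in E_0$. The curve $F=f^{-1}(y)_{\rm red}$ is connected; let
$C_1,\dots,C_r$ be its irreducible components. We may replace $Y$ by any
connected affine \'etale neighbourhood of $y$, and we call this shrinking $Y$.
In particular we may assume that all fibres have dimension $\le 1$, so that the
previous section applies.

\subsection{The Ruled Divisors}

A separated quasi-finite morphism becomes finite, near a given point of a fibre,
after an \'etale base change \cite[IV, 18.12.1]{EGA}. Since $H$ parametrizes
curves in fibres of $f$, it commutes with such base changes. After shrinking $Y$,
the connected component $H_j$ of $H$ containing $[C_j]$ is therefore finite over
$Y$ and has no other point over $y$. In particular $H_j$ is affine.

The map $\phi:\pi^{-1}(H_j)\to X$ is proper, unramified by Proposition
\ref{hilb}, and injective over $y$. After shrinking $Y$ again it is a closed
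embedding. Its image is a smooth prime divisor $D_j$, which is a $\P^1$-bundle
over $H_j$ and meets $F$ in the set $C_j$. We have
\begin{equation}\label{inter}
D_j\cdot C_j=-2,\qquad P\cdot C_j\ge0\quad\text{for every prime divisor }P\ne D_j .
\end{equation}
The equality follows by adjunction from $K_X\sim0$. For the inequality, move
$C_j$ to a fibre of $D_j\to H_j$ that is not contained in $P$.

\subsection{A Vanishing Lemma}

\begin{lem}\label{vanishing}
After shrinking $Y$, there is an index $j$ with $\H^1(X,\cO_X(-D_j))=0$. For this
$j$ the restriction map $\cO(Y)\to\cO(H_j)$ is surjective.
\end{lem}

\begin{proof}
Let $\cL$ be an ample line bundle on $X$. Since $f$ is birational and $Y$ is
affine, $\cL^{-1}$ has a non-zero section. Write its divisor as $Z+B$, where
$Z=\sum z_iD_i$ and $B$ contains no $D_i$. By (\ref{inter}),
$$Z\cdot C_i\le-\cL\cdot C_i<0\qquad\text{for all }i,$$
and consequently all $z_i$ are positive. The divisor $-Z$ is ample on the fibre
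over $y$, hence ample after shrinking $Y$ \cite[III, 4.7.1]{EGA}. By Serre
vanishing, $\H^1(\cO_X(-kZ))=0$ for large $k$.

We can therefore choose a non-zero effective divisor $A=\sum a_iD_i$ with
$\H^1(\cO_X(-A))=0$ and with $\sum a_i$ minimal. Let $j$ be an index for which
$t=a_j/z_j$ is largest. Then $t>0$, and $tZ-A$ is effective and does not contain
$D_j$. So (\ref{inter}) gives
$$A\cdot C_j\le tZ\cdot C_j<0 .$$
Thus $A'=A-D_j$ is effective and $-A'\cdot C_j=-A\cdot C_j-2\ge-1$. A line bundle
of degree $\ge-1$ on the fibres of a $\P^1$-bundle over an affine base has no
$\H^1$. The sequence
$$0\longrightarrow\cO_X(-A)\longrightarrow\cO_X(-A')\longrightarrow
\cO_{D_j}(-A')\longrightarrow0$$
now shows that $\H^1(\cO_X(-A'))=0$. By minimality $A'=0$, that is, $A=D_j$.
It follows that $\cO(Y)=\cO(X)\to\cO(D_j)=\cO(H_j)$ is onto.
\end{proof}

\subsection{The Product Structure}

Put $m=2n-2$ and take $j$ as in Lemma \ref{vanishing}. Choose
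$g_1,\dots,g_m\in\cO(Y)$ that vanish at $y$ and restrict to local coordinates on
$H_j$ at $[C_j]$.

\begin{claim}
After shrinking $Y$, there are vector fields $\eta_1,\dots,\eta_m$ on $X$ with
$\eta_i(g_k)=\delta_{ik}$.
\end{claim}

\begin{proof}
Pick $x\in C_j$. By Proposition \ref{hilb}(ii), $\xi_{g_i}(x)$ is tangent to
$D_j$. Let $v_i$ be its image in $T_{[C_j]}H_j$. By Lemma \ref{parity}(ii) we have
$\tau(v_i,\,\cdot\,)=d(g_i\circ\psi)$, so the $v_i$ form a basis. The functions
$\xi_{g_i}(g_k)$ lie in $\cO(X)=\cO(Y)$, and their values at $y$ are the numbers
$d(g_k\circ\psi)(v_i)$. Their matrix is therefore invertible near $y$. Apply its
inverse to $\xi_{g_1},\dots,\xi_{g_m}$.
\end{proof}

Each $\eta_i$ is a derivation of $\cO(X)=\cO(Y)$. It therefore has a flow
$\Phi^i_t$ both on $X$ near $F$ and on $Y$ near $y$, and $f$ commutes with these
flows. (On $Y\subset\C^N$, lift $\eta_i$ to a vector field on $\C^N$ preserving
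the ideal of $Y$.) Let $g=(g_1,\dots,g_m)$, and let $\bar S\subset Y$ and
$S\subset X$ be the zero sets of $g$ and $g\circ f$. The flow $\Phi^i_t$ adds $t$
to $g_i$ and preserves the other $g_k$. So the holomorphic maps
\begin{align*}
(s,t)&\longmapsto\Phi^1_{t_1}\circ\cdots\circ\Phi^m_{t_m}(s),\\
x&\longmapsto\bigl(\Phi^m_{-g_m(x)}\circ\cdots\circ\Phi^1_{-g_1(x)}(x),\;g(x)\bigr)
\end{align*}
are mutually inverse, both on $X$ and on $Y$. They identify $X$ near $F$ with
$S\times\Delta$, and $Y$ near $y$ with $\bar S\times\Delta$. Under these
identifications $f$ becomes $\rho\times\id$, where $\rho=f|_S$.

It remains to recognize $\rho$. Since $g\circ f$ is a submersion, $S$ is a smooth
surface, and $\omega_S$ is trivial by adjunction. The surface $\bar S$ is normal
because $Y$ is, and $\rho$ is proper and bimeromorphic because $f$ is. So, near
$y$, $\rho$ is a resolution with exceptional curve $F$, and the $C_i$ are
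$(-2)$-curves on $S$. A resolution of a normal surface singularity by
$(-2)$-curves is the minimal resolution of a Du Val singularity, and its
exceptional curves meet transversally according to a diagram of type $A$, $D$ or
$E$ \cite[Chapter III]{BHPV}. This proves Theorem \ref{local}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The Fibres over $E_0$}

In the local model of Theorem \ref{local}, the map $D\to E$ is the projection
$F\times\Delta\to\Delta$. Hence $E_0$ is smooth of dimension $2n-2$, and
$D_0\to E_0$ is analytically locally trivial and therefore flat. The set $E_0$ is
non-empty and Zariski open in the irreducible variety $E$, so it is connected.
All fibres are thus isomorphic to one curve $F$, whose dual graph $\Gamma$ is a
Dynkin diagram. This proves (ii).

By local triviality, the irreducible components of the fibres form a finite
covering space of $E_0$, and its monodromy preserves the edges of $\Gamma$. Let
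$G\subset\Aut(\Gamma)$ be the monodromy group. The normalization of $D_0$ is
locally $\coprod_i C_i\times\Delta$, so it is a $\P^1$-bundle over this covering.
Its connected components therefore correspond to the $G$-orbits, and each contains
exactly the curves of its orbit. Their images are the irreducible components of
$D_0$. The closures of these are divisors, and they are precisely the components
of $D$ that dominate $E$. This proves (i).

\subsection{The Components of $D$}

For (iii) it suffices to show that $\dim f(P)=2n-2$. We may assume that $Y$ is
affine. We use \cite[Theorem 1]{Kaw}: if $(X,\Theta)$ is klt and $-(K_X+\Theta)$
is $f$-ample, then every component of $D$ is covered by contracted rational
curves. Here we take for $\Theta$ a small multiple of the divisor of a section of
$\cL^{-1}$, with $\cL$ ample.

Resolve $P$, take the Stein factorization of its map to $f(P)$, and restrict to a
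dense open subset of the base. We obtain a $\P^1$-bundle $\pi:U\to\Lambda$ and a
birational morphism $\phi:U\to P$, where $\Lambda$ is smooth and
$\psi:\Lambda\to f(P)$ is dominant with finite fibres. The flows of the $\xi_g$
take complete curves to complete curves. So they preserve $D$, and the $\xi_g$
are tangent to $P$. By Lemma \ref{parity}(iii), $\dim\Lambda$ is even.

Let $a:\P^1\to X$ be the restriction of $\phi$ to a general fibre. The space of
morphisms $\P^1\to X$ has dimension at least $\chi(a^*\cT_X)=2n$ at $a$
\cite[II.1.2]{Kol}. Small deformations of $a$ stay in $D$, and hence in $P$, since
$a$ passes through a point of $P$ on no other component of $D$. They are therefore
parametrizations of fibres of $\pi$, and $2n\le\dim\Lambda+3$. On the other hand
$\dim\Lambda=\dim P-1\le2n-2$. By parity, $\dim f(P)=\dim\Lambda=2n-2$. \qed

\section{An Example}\label{examples}

Contractions of the various types $(\Gamma,G)$ are described in \cite{Wie}. We add
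one in which $E$ is irreducible and the general fibre is $\P^1$, but $D$ is not a
divisor.

\begin{ex}
Let $X$ be the cotangent bundle of the $5$-dimensional variety of flags
$V_1\subset V_2\subset\C^4$ with $\dim V_i=i$. Its points are the triples
$(V_1,V_2,M)$, where $M$ is a matrix with
$$\im M\subset V_2,\qquad MV_2\subset V_1,\qquad MV_1=0 .$$
Projection to $M$ is a contraction onto the closure of the nilpotent orbit of
Jordan type $(3,1)$, which is normal \cite{KP}. If $M^2\ne0$, the flag is
$\im M^2\subset\im M$. If $M$ has type $(2,2)$, then $V_2=\im M$ and $V_1$ is any
line in it. So $E=\{M^2=0\}$ is the closure of the orbit of type $(2,2)$, and the
general fibre over $E$ is $\P^1$. But
$$D=\{MV_2=0\}\cup\{\im M\subset V_1\}.$$
These two sets are vector bundles of ranks $4$ and $3$ over the flag variety, and
neither contains the other. The second is thus a component of $D$ of
codimension $2$ in $X$.
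\end{ex}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
{\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem[EGA]{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie
alg\'ebrique} III, IV, Publ. Math. IH\'ES 11 (1961), 32 (1967).

\bibitem[GR]{GR} H. Grauert, O. Riemenschneider, {\em Verschwindungss\"atze f\"ur
analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. 11 (1970),
263--292.

\bibitem[Kal]{Kal} D. Kaledin, {\em Symplectic singularities from the Poisson
point of view}, J. Reine Angew. Math. 600 (2006), 135--156; arXiv:math/0310186.

\bibitem[KS]{KS} D. Kaplan, T. Schedler, {\em Crepant resolutions of stratified
varieties via gluing}, arXiv:2311.07539.

\bibitem[Kaw]{Kaw} Y. Kawamata, {\em On the length of an extremal rational
curve}, Invent. Math. 105 (1991), 609--611.

\bibitem[Kol]{Kol} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties},
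Springer, 1996.

\bibitem[KP]{KP} H. Kraft, C. Procesi, {\em Closures of conjugacy classes of
matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem[Lau]{Lau} H. Laufer, {\em On rational singularities}, Amer. J. Math. 94
(1972), 597--608.

\bibitem[Nam]{Nam} Y. Namikawa, {\em Deformation theory of singular symplectic
$n$-folds}, Math. Ann. 319 (2001), 597--623; arXiv:math/0010113.

\bibitem[SW]{SW} L. Sol\'a Conde, J. Wi\'sniewski, {\em On manifolds whose tangent
bundle is big and $1$-ample}, Proc. London Math. Soc. 89 (2004), 273--290.

\bibitem[Wei]{Wei} A. Weinstein, {\em The local structure of Poisson manifolds},
J. Differential Geom. 18 (1983), 523--557.

\bibitem[Wie]{Wie} J. Wierzba, {\em Contractions of symplectic varieties},
J. Algebraic Geom. 12 (2003), 507--534. Statements and numbering refer to the
preprint arXiv:math/9910130.

\end{thebibliography}

\end{document}
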